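\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{known}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A sharp uniqueness criterion for a stationary convection-diffusion equation with a generalized divergence-free drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem $-\dv(\nabla u+A\nabla u)=f$, $u\in W_0^{1,2}(\Omega)$, in a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge2$, with a skew-symmetric matrix $A\in L^2(\Omega)$. Surnachev, extending a theorem of Zhikov, proved uniqueness when $|A|$ is exponentially summable. We find the exact condition on the distribution of $|A|$. Put $T(s)=\int_{\{|A|>s\}}|A|^2\,dx$. If $\int_1^\infty s^{-2}\log T(s)\,ds=-\infty$, the solution is unique. Every distribution for which this integral converges is realized by a matrix for which uniqueness fails, even among the solutions obtained by approximating $A$ with bounded matrices.
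\end{abstract}

\section{Introduction}

Throughout the paper $\Omega\subset\R^n$, $n\geq2$, is a bounded Lipschitz domain, $A$ is a real skew-symmetric matrix with entries in $L^2(\Omega)$, and $|A|$ is its pointwise operator norm. For $f\in W^{-1,2}(\Omega)$ we study the problem
\begin{equation}\label{eq}
Lu=-\dv(\nabla u+A\nabla u)=f,\qquad u\in W_0^{1,2}(\Omega).
\end{equation}
The equation is understood in the sense of distributions:
\begin{equation}\label{weak}
\int_\Omega(\nabla u+A\nabla u)\cdot\nabla\varphi\,dx=(f,\varphi),\qquad \varphi\in C_0^\infty(\Omega).
\end{equation}
If $A$ is smooth, then $\dv(A\nabla u)=\dv(au)$, where the field $a_j=\sum_i\partial_iA_{ij}$ is solenoidal. Thus \eqref{eq} models diffusion in an incompressible flow whose velocity may be only a distribution.

A solution always exists. However, $A\nabla u$ is known only to be summable, so $u$ cannot be substituted for $\varphi$ in \eqref{weak}. Zhikov \cite{Z} showed that uniqueness can indeed fail. His example is three-dimensional, with a drift of size $|x|^{-2}$, which corresponds to a matrix of size $|x|^{-1}$. In the other direction, the best condition on the size of $A$ that we know of is due to Surnachev \cite{S}: the solution is unique if $e^{\gamma|A|}\in L^1(\Omega)$ for some $\gamma>0$.

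Later work has treated other aspects of the problem. Cie\'slak and O\.za\'nski \cite{CO} obtained nonuniqueness on the torus for $n\geq4$ with drifts in $L^p$, $p<2(n-1)/(n+1)$. Gr\"afner and Perkowski \cite{GP} proved uniqueness for the resolvent equation when $A$ is bounded away from a thin compact set and obeys a growth condition near it. Their hypothesis concerns the location of the singularities and is independent of ours.

We close the gap between exponential summability and the power-like counterexample. Theorem~\ref{main} determines exactly which distributions of $|A|$ guarantee uniqueness, in every dimension $n\ge 2$. For instance, $\exp(|A|/\log(e+|A|))\in L^1$ is enough, while $\exp(|A|/\log^{1+\varepsilon}(e+|A|))\in L^1$ is not. The counterexamples also show that approximation of $A$ by bounded matrices does not select a solution. We know of no earlier example of this phenomenon for \eqref{eq}.

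\section{Approximation solutions}

We equip $W_0^{1,2}(\Omega)$ with the norm $\|\nabla u\|_2$ and use the framework of \cite{Z,S}. Let bounded skew-symmetric matrices $A_k$ converge to $A$ in $L^2(\Omega)$. By the Lax--Milgram lemma, the problem with $A_k$ in place of $A$ has a unique solution $u_k$, and $\|\nabla u_k\|_2^2=(f,u_k)$. Hence $\|\nabla u_k\|_2\le\|f\|_{W^{-1,2}}$, and every weak limit point of $(u_k)$ solves \eqref{eq}. These limit points are called \emph{approximation solutions}.

Let $D(A)$ be the space of those $u\in W_0^{1,2}(\Omega)$ for which the functional
$$
\varphi\mapsto[u,\varphi]=\int_\Omega A\nabla u\cdot\nabla\varphi\,dx,\qquad\varphi\in C_0^\infty(\Omega),
$$
is bounded in the norm of $W_0^{1,2}(\Omega)$. For $u\in D(A)$ we extend it to $W_0^{1,2}(\Omega)$ by continuity. Any Lipschitz function $\psi$ vanishing outside $\Omega$ is a limit of test functions whose gradients converge boundedly almost everywhere. Therefore $[u,\psi]$ is still given by the integral for such $\psi$.

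Every solution of \eqref{eq} lies in $D(A)$ and satisfies $\|\nabla u\|_2^2+[u,u]=(f,u)$. Consequently, if $[u,u]=0$ on $D(A)$, the solution is unique for every $f$ and obeys the energy identity
\begin{equation}\label{energy}
\int_\Omega|\nabla u|^2\,dx=(f,u).
\end{equation}
In that case $u_k\to u$ strongly for every choice of $A_k$, since $\|\nabla u_k\|_2\to\|\nabla u\|_2$. The known result reads as follows.

\begin{known}[Zhikov \cite{Z}, Surnachev \cite{S}]
If $\|A\|_{L^p(\Omega)}=O(p)$ as $p\to\infty$, or equivalently $e^{\gamma|A|}\in L^1(\Omega)$ for some $\gamma>0$, then $[u,u]=0$ on $D(A)$, and \eqref{eq} is uniquely solvable.
\end{known}

Zhikov assumed $o(p)$; the passage to $O(p)$ is the main theorem of \cite{S}.

Zhikov's counterexample rests on a function with $[u,u]<0$. Such a function is never an approximation solution. To distinguish between two approximation solutions we need a pair of functions.

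\begin{lemma}\label{pair}
For $i=1,2$ let $A_k^i$ be bounded skew-symmetric matrices with $A_k^i\to A$ in $L^2(\Omega)$. Suppose that $w_k^i\to w^i$ in $W_0^{1,2}(\Omega)$, that $G_k^i\to G^i$ in $L^2(\Omega;\R^n)$, and that
\begin{equation}\label{pair1}
\dv(A_k^i\nabla w_k^i)=\dv G_k^i,\qquad
\int_\Omega(G^1\cdot\nabla w^2+G^2\cdot\nabla w^1)\,dx\neq0 .
\end{equation}
Then \eqref{eq} has a nonzero solution for $f=0$. Moreover, it has two different approximation solutions for every $f$ outside a proper closed subspace of $W^{-1,2}(\Omega)$.
\end{lemma}

\begin{proof}
Passing to the limit in the first relation of \eqref{pair1}, we see that $w^i\in D(A)$ and $[w^i,\varphi]=\int G^i\cdot\nabla\varphi\,dx$. Thus
\begin{equation}\label{pair2}
[w^1,w^2]+[w^2,w^1]\ne0 .
\end{equation}
Let $R_k^i:W^{-1,2}(\Omega)\to W_0^{1,2}(\Omega)$ be the solution operator for the matrix $A_k^i$. Its norm is at most one. By separability we may pass to a subsequence along which $R_k^if\rightharpoonup R^if$ for all $f$ and $i=1,2$. The operators $R^i$ are linear and bounded, and each $R^if$ is an approximation solution.

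Take $f=Lw^1$. The functionals $-\dv(\nabla w_k^1+G_k^1)$ converge to $f$ in norm, and $R_k^1$ maps them to $w_k^1$. Hence $R^1f=w^1$. Next put $y_k=R_k^2f$ and $y=R^2f$. Testing the equation for $y_k$ with $w_k^2$ and using skew-symmetry gives
$$
(f,w_k^2)-\int_\Omega\nabla y_k\cdot\nabla w_k^2\,dx
=-\int_\Omega A_k^2\nabla w_k^2\cdot\nabla y_k\,dx=-\int_\Omega G_k^2\cdot\nabla y_k\,dx .
$$
In the limit, $[y,w^2]=-[w^2,y]$. By \eqref{pair2}, $y\neq w^1$. So $w^1-y$ is a nonzero solution of the homogeneous problem, and $\ker(R^1-R^2)$ is a proper closed subspace.
\end{proof}

\section{The role of BMO}

For a matrix $B$ we write $\|B\|_{BMO}$ for the largest $BMO(\R^n)$ seminorm of its entries. It is well known that \eqref{eq} is uniquely solvable for $A\in BMO$; see \cite[Section~3]{S}. We shall use the underlying estimate with unequal exponents.

Coifman, Lions, Meyer and Semmes \cite{CLMS} proved that, for $1<p<\infty$ and $\varphi,\psi\in C_0^\infty(\R^n)$,
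$$
\|\varphi_{x_i}\psi_{x_j}-\varphi_{x_j}\psi_{x_i}\|_{\mathcal H^1(\R^n)}\le C(n,p)\|\nabla\varphi\|_p\|\nabla\psi\|_{p'} .
$$
Take $p=3/2$ and apply the duality of the Hardy space $\mathcal H^1$ and $BMO$ \cite{FS}. For skew-symmetric $B\in BMO$ this yields
\begin{equation}\label{clms}
\Bigl|\int_\Omega B\nabla\varphi\cdot\nabla\psi\,dx\Bigr|\le C(n)\|B\|_{BMO}\|\nabla\varphi\|_{3/2}\|\nabla\psi\|_3,\qquad\varphi,\psi\in C_0^\infty(\Omega).
\end{equation}
Since $B\in L^4(\Omega)$, both sides are continuous on $W_0^{1,2}(\Omega)\times W_0^{1,4}(\Omega)$. Hence \eqref{clms} holds for $\varphi\in W_0^{1,2}(\Omega)$ and Lipschitz $\psi$ vanishing outside $\Omega$.

\section{Main result}

For a nonnegative function $\omega\in L^2(\Omega)$ set
$$
T_\omega(s)=\int_{\{\omega>s\}}\omega^2\,dx,\qquad
\mathcal I(\omega)=\int_1^\infty\frac{\log T_\omega(s)}{s^2}\,ds\in[-\infty,\infty),
$$
with $\log0=-\infty$. These quantities depend only on the distribution function of $\omega$.

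\begin{theorem}\label{main}
Let $n\geq 2$.
\begin{enumerate}
\item[(i)] If $\mathcal I(|A|)=-\infty$, then for every $f\in W^{-1,2}(\Omega)$ problem \eqref{eq} has exactly one solution, and this solution satisfies \eqref{energy}.
\item[(ii)] Let $0\le\omega\in L^2(\Omega)$ and $\mathcal I(\omega)>-\infty$. Then there is a skew-symmetric matrix $A$, with $|A|$ equimeasurable with $\omega$, such that \eqref{eq} has infinitely many solutions for every $f$. For all $f$ outside a proper closed subspace of $W^{-1,2}(\Omega)$, and in particular for some $f\in C_0^\infty(\Omega)$, it has two different approximation solutions.
\end{enumerate}
\end{theorem}

Thus (i) cannot be improved by any condition on the distribution of $|A|$, even if one asks only for uniqueness of the approximation solution.

Exponential summability gives $T_{|A|}(s)\le Ce^{-\gamma s/2}$, so (i) contains the theorem of \cite{S}. On the other hand, (i) does not require $A\in L^p$ for any $p>2$. To see this, let $h_1=2$ and $h_{j+1}=e^{h_j^2}$. Let $|A|=h_{j+1}$ on disjoint sets of measure $c\,h_{j+1}^{-2}e^{-h_j}$, $j\ge1$, and $A=0$ elsewhere. Then $T_{|A|}(s)\le Ce^{-h_j}$ for $s\ge h_j$. Integration over the intervals $[h_j,2h_j]$ shows that $\mathcal I(|A|)=-\infty$, whereas $\int|A|^p\,dx=\infty$ for all $p>2$.

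We deduce (i) from a stronger statement, which also takes the oscillation of $A$ into account.

\begin{theorem}\label{bmo}
Suppose there are $q\in(0,1)$, $C>0$ and skew-symmetric matrices $B_k\in BMO$ such that
\begin{equation}\label{osgood}
\|A-B_k\|_{L^2(\Omega)}\le Cq^k,\qquad\sum_{k}\frac1{1+\|B_k\|_{BMO}}=\infty .
\end{equation}
Then $[u,u]=0$ for all $u\in D(A)$. Hence \eqref{eq} is uniquely solvable and \eqref{energy} holds.
\end{theorem}

To connect the two statements, put
$$
\sigma_k=\inf\{s\ge1:\ T_\omega(s)\le2^{-k}\},\qquad k\geq1 .
$$
The function $T_\omega$ is nonincreasing, right-continuous and tends to zero. So for $s\ge1$ the inequalities $s\ge\sigma_k$ and $T_\omega(s)\le2^{-k}$ are equivalent. It follows that
$$
\sum_k\frac1{\sigma_k}=\int_1^\infty\#\{k\geq1:\ T_\omega(s)\le2^{-k}\}\,\frac{ds}{s^2},
$$
and therefore
\begin{equation}\label{sigma}
\mathcal I(\omega)=-\infty\quad\Longleftrightarrow\quad\sum_k\sigma_k^{-1}=\infty .
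\end{equation}
For $\omega=|A|$ let $B_k=A\mathbf 1_{\{|A|\le\sigma_k\}}$, extended by zero outside $\Omega$. Then $\|A-B_k\|_2\le2^{-k/2}$ and $\|B_k\|_{BMO}\le2\sigma_k$. Thus Theorem~\ref{bmo} implies Theorem~\ref{main}(i).

Divergence conditions of this kind are familiar from Yudovich's uniqueness theorem for the Euler equations \cite{Y} and from the sharp Orlicz conditions for mappings of finite distortion \cite{KKMOZ}. The integral $\mathcal I$ has the form of the logarithmic integral in the theory of quasianalytic classes.

\section{Lipschitz truncations. The proof of uniqueness}

The use of Lipschitz truncations as test functions for \eqref{eq} is taken from \cite{Z,S}. What is new here is that each truncation level is paired with its own approximation of $A$.

\begin{proof}[Proof of Theorem~\ref{bmo}]
Let $u\in D(A)$, extended by zero, and let $g\in L^2(\R^n)$ be the Hardy--Littlewood maximal function of $|\nabla u|$. For each $\lambda>0$ there is a Lipschitz function $u_\lambda$, vanishing outside $\Omega$, such that $|\nabla u_\lambda|\le C(\Omega)\lambda$ and $u_\lambda=u$ almost everywhere on $\{g\le\lambda\}$; see \cite{DMS} or \cite[Section~5]{S}. Since $|\nabla u|\le g$, we have almost everywhere
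\begin{equation}\label{trunc}
|\nabla u_\lambda|\le C\min(g,\lambda),\qquad|\nabla(u-u_\lambda)|\le Cg\,\mathbf 1_{\{g>\lambda\}} .
\end{equation}
In particular $u_\lambda\to u$ in $W_0^{1,2}(\Omega)$, so $[u,u_\lambda]\to[u,u]$ as $\lambda\to\infty$.

Because $B_k\nabla u_\lambda\cdot\nabla u_\lambda=0$,
$$
[u,u_\lambda]=\int_\Omega(A-B_k)\nabla u\cdot\nabla u_\lambda\,dx+\int_\Omega B_k\nabla(u-u_\lambda)\cdot\nabla u_\lambda\,dx .
$$
The first integral is at most $C\lambda q^k\|\nabla u\|_2$ in absolute value. To the second we apply \eqref{clms}. By \eqref{trunc} and Young's inequality,
$$
\|\nabla(u-u_\lambda)\|_{3/2}\|\nabla u_\lambda\|_3
\le C\Bigl(\lambda^{1/2}\int_{\{g>\lambda\}}g^{3/2}dx\Bigr)^{2/3}\Bigl(\lambda^{-1}\int\min(g,\lambda)^3dx\Bigr)^{1/3}\le CE(\lambda),
$$
where
$$
E(\lambda)=\int_{\{g>\lambda\}}\lambda^{1/2}g^{3/2}\,dx+\int_{\{g\le\lambda\}}\lambda^{-1}g^3\,dx .
$$
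With $\lambda_k=q^{-k/2}$ we obtain
\begin{equation}\label{key}
|[u,u_{\lambda_k}]|\le Cq^{k/2}\|\nabla u\|_2+C\|B_k\|_{BMO}\,E(\lambda_k).
\end{equation}
Summing two geometric series under the integral sign gives
$$
\sum_kE(\lambda_k)\le C(q)\int g^2\,dx<\infty .
$$
The divergence condition in \eqref{osgood} now forces $\liminf_k(1+\|B_k\|_{BMO})E(\lambda_k)=0$. Along a suitable subsequence the right-hand side of \eqref{key} tends to zero, so $[u,u]=0$.
\end{proof}

\section{Laminates. The proof of nonuniqueness}

The construction is a staircase laminate, a device due to Faraco \cite{F}; see also \cite{AFS,KMSX}. It has two features particular to our problem. Two functions are built on the same system of layers, as Lemma~\ref{pair} requires. Also, each step branches among many values of the coefficient, which allows us to treat an arbitrary distribution. No general result on convex integration is needed.

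Fix $\omega$ with $\mathcal I(\omega)>-\infty$, and let $\mu_j=|\{j\le\omega<j+1\}|$ for integers $j\geq1$. Note that $\sum j^2\mu_j<\infty$.

\begin{lemma}\label{levels}
There are a constant $c>0$, numbers $s_k\in[1,k^2]$ and finite sets $\Lambda_k$ of integers $j\ge s_k$, $k\ge1$, such that $\Lambda_1$ has one element, $\mu_j>0$ for $j\in\Lambda_k$, and
$$
\sum_k\frac1{s_k}<\infty,\qquad\tau_k:=\sum_{j\in\Lambda_k}j^2\mu_j\ge c\,2^{-k}.
$$
\end{lemma}

\begin{proof}
By \eqref{sigma}, $\sum\sigma_k^{-1}<\infty$. Choose $k_0\geq2$ such that $\sigma_k\ge4$ for $k\ge k_0$, and for these $k$ put $s_k=\min(\sigma_k/4,k^2)$. On the set $\{\omega>\sigma_k/2\}$ we have $\lfloor\omega\rfloor\ge\omega/2>s_k$. Therefore
$$
\sum_{j\ge s_k}j^2\mu_j\ge\tfrac14T_\omega(\sigma_k/2)>2^{-k-2},
$$
and finitely many nonzero terms already have sum greater than $2^{-k-2}$. Their indices form $\Lambda_k$. For $k<k_0$ take $s_k=1$ and $\Lambda_k=\{j_0\}$, where $j_0$ is any index with $\mu_{j_0}>0$.
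\end{proof}

In the plane we write
$$
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\xi\wedge\zeta=J\xi\cdot\zeta=\xi_1\zeta_2-\xi_2\zeta_1 .
$$
Recall that $\int\nabla v\wedge\nabla u\,dx=0$ for compactly supported Lipschitz functions $u$ and $v$.

\begin{proposition}\label{plane}
There is a constant $C_0=C_0(\omega)$ with the following property. In every open square $S\subset\R^2$ there exist an integer-valued function $\alpha\in L^2(S)$ and, for $i=1,2$ and $k\ge1$, bounded functions $\alpha_k^i$ and Lipschitz functions $u_k^i,v_k^i$ with compact support in $S$, such that:
\begin{enumerate}
\item[(a)] $|\{|\alpha|=j\}|\le C_0|S|\mu_j$ for all $j\ge1$;
\item[(b)] $\alpha_k^i\to\alpha$ in $L^2(S)$, and $u_k^i$ converges in $W_0^{1,2}(S)$ to some $u^i$;
\item[(c)] $F_k^i:=\alpha_k^i\nabla u_k^i-\nabla v_k^i$ converges in $L^2(S)$ to some $F^i$;
\item[(d)] $\int_S(F^1\wedge\nabla u^2+F^2\wedge\nabla u^1)\,dx>0$.
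\end{enumerate}
\end{proposition}

\begin{proof}
Write $U_k^i=(u_k^i,v_k^i)$. The notation $D(u,v)=(X,Y)\otimes e$ means $\nabla u=Xe$ and $\nabla v=Ye$. Let $e_1,e_2$ be the standard basis, and put $\varsigma_1=1$, $\varsigma_2=-1$.

\medskip\noindent\emph{Step 1. Cells.}
Together with $U_k^1,U_k^2$ we construct a finite family of disjoint open rectangles with sides parallel to the axes, called the cells of generation $k$. Their union is denoted by $K_k$. Each cell $Q$ carries a label $(h_-,t_-,h,t)$ of positive numbers with
\begin{equation}\label{label}
h\in\Lambda_k,\qquad t=\frac{2(h_-+h)}{s_k}\,t_- .
\end{equation}
We call $h$ the level of $Q$. If $i\in\{1,2\}$ has the parity of $k$ and $i'=3-i$, we require that on $Q$
\begin{equation}\label{state}
DU_k^{i}=t\,(1,\varsigma_ih)\otimes e_i,\qquad DU_k^{i'}=t_-(1,\varsigma_{i'}h_-)\otimes e_{i'} .
\end{equation}
Since $h\ge s_k$, we have $t\ge2t_-$. Define the density of $Q$ by
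\begin{equation}\label{density}
d(Q)=(h_-+h)\,t_-t=\frac{s_kt^2}2=\frac{2(h_-+h)^2t_-^2}{s_k}.
\end{equation}

The first generation consists of one rectangle with closure in $S$. For it $h_-=t_-=1$, $h$ is the element of $\Lambda_1$, and $t$ is given by \eqref{label}. The maps $U_1^1,U_1^2$ are the linear maps prescribed by \eqref{state}, multiplied by a function in $C_0^\infty(S)$ equal to one on this rectangle.

\medskip\noindent\emph{Step 2. Splitting a gradient.}
Let $Q$ be a cell of generation $k$ with label $(h_-,t_-,h,t)$ and density $d$. Its children will have the labels $(h,t,j,t_j)$, $j\in\Lambda_{k+1}$, and the densities $d_j$, where
$$
t_j=\frac{2(h+j)}{s_{k+1}}\,t,\qquad d_j=(h+j)\,t\,t_j .
$$
Set
$$
p_j=\frac{j^2\mu_j}{\tau_{k+1}},\qquad\theta_j=p_j\frac d{d_j},\qquad\theta_0=1-\sum_j\theta_j,\qquad r=\frac1{\theta_0}\Bigl(t_--\sum_j\theta_jt_j\Bigr),
$$
where all sums are over $\Lambda_{k+1}$. We have $\sum p_j=1$ and
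$$
\frac d{d_j}=\frac{s_ks_{k+1}}{4(h+j)^2}\le\frac{hj}{4(h+j)^2}\le\frac1{16},\qquad
\theta_jt_j=\frac{p_js_kt}{2(h+j)}\le\frac{p_jt}2 .
$$
Together with $t_-\le t/2$, this gives
\begin{equation}\label{rbound}
\sum_j\theta_j\le\frac1{16},\qquad|r|\le t .
\end{equation}
With $\varsigma=\varsigma_i=-\varsigma_{i'}$, the following identity holds:
\begin{equation}\label{split}
t_-(1,-\varsigma h_-)=\theta_0\,r\,(1,\varsigma h)+\sum_j\theta_j\,t_j\,(1,-\varsigma j).
\end{equation}
Indeed, the first components agree by the definition of $r$. The functional $(X,Y)\mapsto hX-\varsigma Y$ takes the value $t_-(h+h_-)=d/t$ on the left, and the value $\sum\theta_jd_j/t=d/t$ on the right.

\medskip\noindent\emph{Step 3. The next generation.}
Divide $(0,1)$ into intervals of lengths $\theta_0$ and $\theta_j$, $j\in\Lambda_{k+1}$. By \eqref{split} there is a continuous, $1$-periodic, piecewise linear function $\psi:\R\to\R^2$ with $\psi(0)=0$ such that $t_-(1,-\varsigma h_-)+\psi'$ equals $r(1,\varsigma h)$ on the first interval and $t_j(1,-\varsigma j)$ on the interval with index $j$.

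Write $Q=\{b<x_{i'}<b+m\ell,\ x_i\in I\}$, where $m$ is a large integer. Let $I_0\subset I$ be the concentric open interval of length $(1-\delta_k)|I|$. Let $\chi$ be a Lipschitz function with $0\le\chi\le1$ that equals one on $I_0$ and zero at the ends of $I$. In $Q$ we put
$$
U_{k+1}^{i'}=U_k^{i'}+\ell\,\chi(x_i)\,\psi\Bigl(\frac{x_{i'}-b}\ell\Bigr),\qquad U_{k+1}^i=U_k^i .
$$
The added term vanishes on $\partial Q$. We do this in every cell and change nothing outside $K_k$.

Call $Q\cap\{x_i\notin I_0\}$ the \emph{margin} of $Q$. For any given $\delta_k$ we take $m$ so large that $\ell\sup|\psi|\sup|\chi'|\le1$. The new gradients are then bounded independently of $\delta_k$. We can therefore choose one number $\delta_k\in(0,2^{-k-1})$ for the whole generation so that
\begin{equation}\label{margin}
\int_{\text{margins of generation }k}\bigl(|DU_{k+1}^1|^2+|DU_{k+1}^2|^2\bigr)\,dx\le2^{-k}.
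\end{equation}

Up to a null set, the rest of $Q$ consists of open rectangular strips. The strips with index $j\in\Lambda_{k+1}$ are the children of $Q$ with label $(h,t,j,t_j)$. They have total area $(1-\delta_k)\theta_j|Q|$ and satisfy \eqref{label} and \eqref{state} for generation $k+1$. The strips with index $0$ form the \emph{finished part} of $Q$. There we set $\alpha=\varsigma h$. By \eqref{state} and \eqref{rbound}, on the finished part
\begin{equation}\label{finished}
\nabla v_{k+1}^l=\alpha\nabla u_{k+1}^l,\qquad|\nabla u_{k+1}^l|\le t,\qquad l=1,2 .
\end{equation}

Let $N$ be the union of $S\setminus K_1$ and the margins of all generations, and set $\alpha=0$ on $N$. Since $|K_{k+1}|\le|K_k|/16$, the set $N$ and the finished parts cover almost all of $S$. So $\alpha$ is defined almost everywhere.

\medskip\noindent\emph{Step 4. The distribution of $\alpha$.}
Let $\Phi_k=\sum d(Q)|Q|$, the sum being taken over generation $k$. As $\theta_jd_j=p_jd$, we have $\Phi_{k+1}=(1-\delta_k)\Phi_k$. Hence
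$$
C|S|\ge\Phi_1\ge\Phi_k\searrow\Phi_\infty>0,
$$
with $C$ depending only on $\omega$. For the same reason, the cells of level $j$ contribute the fraction $j^2\mu_j/\tau_k$ of $\Phi_k$.

In generation $k$ we have $t_-\ge2^{k-1}$. By \eqref{density}, a cell of level $j$ therefore has density at least $2\cdot4^{k-1}j^2/s_k$. The total area $m_k(j)$ of these cells thus satisfies
\begin{equation}\label{area}
m_k(j)\le\frac{2\Phi_1s_k}{4^k\tau_k}\,\mu_j\le C|S|\,k^22^{-k}\mu_j .
\end{equation}
The set $\{|\alpha|=j\}$ is covered by the cells of level $j$ of all generations. Summing \eqref{area} over $k$ proves (a). In particular $\alpha\in L^2(S)$.

\medskip\noindent\emph{Step 5. Convergence.}
From now on $i$ denotes either of the indices $1,2$. Outside $K_k$ the maps no longer change after stage $k$. Hence $\nabla u_k^i$ and $\nabla v_k^i$ converge almost everywhere to fields $X^i$ and $Y^i$, with which they coincide outside $K_k$. By \eqref{margin}, $X^i,Y^i\in L^2(N)$. By \eqref{density},
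\begin{equation}\label{cost}
\sum_{Q\text{ of generation }k}t^2|Q|=\frac{2\Phi_k}{s_k}.
\end{equation}
Since $\sum s_k^{-1}<\infty$, it follows from \eqref{finished} and \eqref{cost} that $X^i\in L^2(S)$. Also $\int_{K_k}|\nabla u_k^i|^2dx\le2\Phi_k/s_k\to0$. Thus $\nabla u_k^i\to X^i$ in $L^2(S)$.

Define $\alpha_k^i=\alpha$ outside $K_k$. On a cell of generation $k$ let $\alpha_k^i$ be the constant, $\varsigma_ih$ or $\varsigma_ih_-$, for which $\nabla v_k^i=\alpha_k^i\nabla u_k^i$; see \eqref{state}. The function $\alpha_k^i$ takes finitely many values. For $k\geq2$ the number $h_-$ is the level of the parent cell, so by \eqref{area}
$$
\int_{K_k}|\alpha_k^i|^2dx\le\sum_jj^2\bigl(m_k(j)+m_{k-1}(j)\bigr)\le C|S|k^22^{-k}\sum_jj^2\mu_j\to0 .
$$
This proves (b).

The field $F_k^i$ vanishes on $K_k$ and, by \eqref{finished}, on the finished parts of earlier generations. Hence $F_k^i=-Y^i\mathbf 1_{N\setminus K_k}$, which converges to $-Y^i\mathbf 1_N$ in $L^2(S)$. This proves (c).

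Finally, the terms $\nabla v_k^1\wedge\nabla u_k^2$ and $\nabla v_k^2\wedge\nabla u_k^1$ have zero integral, and $\alpha_k^1=\alpha_k^2$ outside $K_k$. Using \eqref{state} and \eqref{density} we find
$$
\int_S(F_k^1\wedge\nabla u_k^2+F_k^2\wedge\nabla u_k^1)\,dx=\int_{K_k}(\alpha_k^1-\alpha_k^2)\,\nabla u_k^1\wedge\nabla u_k^2\,dx=\Phi_k .
$$
By (b) and (c), the integral in (d) equals $\Phi_\infty>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Write $x=(y,z)\in\R^2\times\R^{n-2}$. Fix $M\ge1$ with $|\{\omega<M\}|>0$. Choose an open cube $V=S\times S'$ with closure in $\Omega$, so small that
$$
C_0|V|\le\tfrac12,\qquad|V|\le\tfrac12|\{\omega<M\}| .
$$
Take $\eta\in C_0^\infty(S')$ with $\int\eta^2dz=1$. For $n=2$ there is no variable $z$, and $V=S$, $\eta=1$. Apply Proposition~\ref{plane} in $S$.

We first adjust the distribution of $\alpha$. Let $\pi$ be the image under $\omega$ of Lebesgue measure on $\Omega$. For $j\geq0$ put $V_j=\{(y,z)\in V:|\alpha(y)|=j\}$, and set
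$$
\pi_0=\frac{|V_0|}{\pi([0,M))}\,\pi|_{[0,M)},\qquad\pi_j=\frac{|V_j|}{\mu_j}\,\pi|_{[j,j+1)}\quad(j\ge1),
$$
with $\pi_j=0$ if $\mu_j=0$. By (a) and the choice of $V$, we have $\pi_0\le\pi/2$ and $\sum_{j\ge1}\pi_j\le\pi/2$. So $\pi-\sum_{j\ge0}\pi_j$ is a nonnegative measure of mass $|\Omega\setminus V|$. Lebesgue measure has no atoms. Hence there is a measurable $\tilde\omega\ge0$ on $\Omega$ whose distribution is $\pi_j$ on $V_j$ and $\pi-\sum\pi_j$ on $\Omega\setminus V$. This function is equimeasurable with $\omega$.

Let $\tilde\alpha=-\tilde\omega$ at the points of $V$ where $\alpha<0$, and $\tilde\alpha=\tilde\omega$ elsewhere in $\Omega$. Then $\beta=\tilde\alpha-\alpha$ satisfies $|\beta|\le M$ in $V$. Let $\mathcal J$ be the $n\times n$ matrix with the block $J$ in the upper left corner and zeros elsewhere. Define
$$
A=\tilde\alpha\mathcal J,\qquad
A_k^i=\begin{cases}(\alpha_k^i+\beta)\mathcal J&\text{in }V,\\ \min(\tilde\omega,k)\mathcal J&\text{in }\Omega\setminus V.\end{cases}
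$$
Then $|A|=\tilde\omega$, the matrices $A_k^i$ are bounded, and $A_k^i\to A$ in $L^2(\Omega)$.

Identify $\R^2$ with $\R^2\times\{0\}$, and put
$$
w_k^i=\eta(z)u_k^i(y),\qquad G_k^i=\eta(z)J\bigl(F_k^i+\beta\nabla u_k^i\bigr)
$$
in $V$, extended by zero. By (b) and (c), these sequences converge in $W_0^{1,2}(\Omega)$ and $L^2(\Omega)$ respectively, to limits $w^i$ and $G^i$. The difference
$$
A_k^i\nabla w_k^i-G_k^i=\eta(z)J\nabla v_k^i(y)
$$
is solenoidal. In the sum $G^1\cdot\nabla w^2+G^2\cdot\nabla w^1$ the terms containing $\beta$ cancel, so by (d)
$$
\int_\Omega(G^1\cdot\nabla w^2+G^2\cdot\nabla w^1)\,dx=\int_S(F^1\wedge\nabla u^2+F^2\wedge\nabla u^1)\,dy>0 .
$$
Lemma~\ref{pair} now applies. Adding multiples of a nonzero solution of the homogeneous problem gives infinitely many solutions for each $f$. Since $C_0^\infty(\Omega)$ is dense in $W^{-1,2}(\Omega)$, it is not contained in the exceptional subspace.
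\end{proof}

\section{Corollaries}

We first give the optimal replacements for the two forms of the hypothesis in \cite{S}. Below, ``uniqueness fails'' means that all the conclusions about solutions in Theorem~\ref{main}(ii) hold.

\begin{corollary}\label{orlicz}
Let $P:[0,\infty)\to[0,\infty)$ be nondecreasing. If $\int_1^\infty P(s)s^{-2}ds=\infty$, then the condition
\begin{equation}\label{orl}
\int_\Omega|A|^2e^{P(|A|)}dx<\infty
\end{equation}
implies uniqueness for \eqref{eq}. If $\int_1^\infty P(s)s^{-2}ds<\infty$, then uniqueness fails for some $A$ satisfying \eqref{orl}.
\end{corollary}

\begin{proof}
Condition \eqref{orl} gives $T_{|A|}(s)\le Ce^{-P(s)}$, so the first claim follows from Theorem~\ref{main}(i).

For the second, let $\omega=2^j$ on disjoint sets of measure $c\,8^{-j}e^{-P(2^j)}$, $j\ge1$, and $\omega=0$ elsewhere. Then $\omega^2e^{P(\omega)}$ is summable, and $T_\omega(s)\ge c\,2^{-j}e^{-P(2^j)}$ for $s<2^j$. As $\sum2^{-j}P(2^j)<\infty$, we get $\mathcal I(\omega)>-\infty$, and Theorem~\ref{main}(ii) applies.
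\end{proof}

The choices $P(s)=s/(2\log(e+s))$ and $P(s)=s/\log^{1+\varepsilon}(e+s)$, $0<\varepsilon\le1$, give the examples mentioned in the introduction. In particular, uniqueness can fail for a matrix that lies in every $L^p(\Omega)$, $p<\infty$, already in the plane.

\begin{corollary}\label{lp}
If $\sum_{p=2}^\infty\|A\|_{L^p(\Omega)}^{-1}=\infty$, then \eqref{eq} is uniquely solvable. Conversely, let $\rho(p)$ be a positive nondecreasing sequence with $\sum_{p=2}^\infty\rho(p)^{-1}<\infty$. Then uniqueness fails for some $A$ with $\|A\|_{L^p(\Omega)}\le\rho(p)$ for all integers $p\ge2$.
\end{corollary}

\begin{proof}
The indices with $\|A\|_p>2^{p/4}$ contribute a finite amount to the first series. For the other indices put $B_p=A\mathbf 1_{\{|A|\le2\|A\|_p\}}$. By Chebyshev's inequality,
$$
\|A-B_p\|_2^2\le2^{2-p}\|A\|_p^2\le4\cdot2^{-p/2},\qquad\text{and}\qquad\|B_p\|_{BMO}\le4\|A\|_p .
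$$
For the discarded indices choose any bounded skew-symmetric $B_p$ with $\|A-B_p\|_2^2\le4\cdot2^{-p/2}$. Then \eqref{osgood} holds.

For the converse put $r_k=\min_{2\le p\le k}\rho(p)(k/p)^2$, $k\geq2$. By monotonicity, $p^2/\rho(p)\le2\sum_{j=2}^pj/\rho(j)$. Hence $r_k^{-1}\le2k^{-2}\sum_{j=2}^kj/\rho(j)$, and so $\sum r_k^{-1}<\infty$.

Let $\omega=r_k$ on disjoint sets of measure $ce^{-3k}$, with $c\le1$ small, and $\omega=0$ elsewhere. We have $r_k\le\rho(p)$ for $k\le p$, and $r_k^p\le\rho(p)^p(k/p)^{2p}\le\rho(p)^pe^{2k}$ for $k>p$. Thus $\|\omega\|_p\le\rho(p)$. For large $k$ and $s<r_k$ we have $T_\omega(s)>2^{-5k}$, so $\sigma_{5k}\ge r_k$. Since $\sigma_k$ is nondecreasing, $\sum\sigma_k^{-1}<\infty$. It remains to use \eqref{sigma} and Theorem~\ref{main}(ii).
\end{proof}

The next two results use the full strength of Theorem~\ref{bmo}.

\begin{corollary}
If each entry of $A$ is a finite sum of products of two functions from $BMO(\R^n)$, then \eqref{eq} is uniquely solvable.
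\end{corollary}

\begin{proof}
For $b\in BMO$ let $b^{(k)}=\max(-k,\min(b,k))$. The John--Nirenberg inequality gives $\|b-b^{(k)}\|_{L^4(\Omega)}\le Ce^{-ck}$. Hence $b_1^{(k)}b_2^{(k)}$ converges to $b_1b_2$ in $L^2(\Omega)$ at a geometric rate. Moreover,
$$
|b_1^{(k)}b_2^{(k)}(x)-b_1^{(k)}b_2^{(k)}(x')|\le k|b_1(x)-b_1(x')|+k|b_2(x)-b_2(x')|,
$$
so $\|b_1^{(k)}b_2^{(k)}\|_{BMO}\le Ck$. Approximating the entries above the diagonal in this way, we obtain \eqref{osgood}.
\end{proof}

For example, if $0\in\Omega$, the matrix $A=(\log|x|)^2\mathcal J$ is covered by this corollary, although $\mathcal I(|A|)>-\infty$. So Theorem~\ref{bmo} is strictly stronger than Theorem~\ref{main}(i).

We end with an ordinary solenoidal drift $a$ and the problem
\begin{equation}\label{drift}
-\dv(\nabla u+au)=f,\qquad u\in W_0^{1,2}(\Omega).
\end{equation}
Zhikov \cite{Z} proved that its approximation solution is unique if $\|a\|_{L^{2-\varepsilon}}=o(\varepsilon^{-1})$. For $n=2$, Surnachev \cite[Section~6]{S} proved that all solutions coincide if $\|a\|_{L^{2-\varepsilon}}=O(\varepsilon^{-1/2})$. In simply connected planar domains the following statement improves both results. It allows, for instance, the growth $\varepsilon^{-1}\log(1/\varepsilon)$.

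\begin{corollary}
Let $n=2$, let $\Omega$ be simply connected, and let $a$ be solenoidal with
$$
\sum_{k=2}^\infty\|a\|_{L^{2-1/k}(\Omega)}^{-1}=\infty .
$$
Then \eqref{drift} has exactly one solution for every $f\in W^{-1,2}(\Omega)$.
\end{corollary}

\begin{proof}
The hypothesis implies $a\in L^p(\Omega)$ for all $p<2$. Write $a=-J\nabla\alpha$, where $\alpha$ has zero mean. For $u\in W_0^{1,2}(\Omega)$ the field $\alpha J\nabla u-au=J\nabla(\alpha u)$ is solenoidal, so \eqref{drift} is \eqref{eq} with $A=\alpha J$.

Extend $\alpha$ to the plane so that $\|\alpha\|_{W^{1,p}(\R^2)}\le C\|a\|_{L^p(\Omega)}$ uniformly for $3/2\le p<2$. Let $\alpha_k$ be its mollification at scale $2^{-k}$. With $p=2-1/k$, the Poincar\'e inequality and Young's convolution inequality give
$$
\|\alpha_k\|_{BMO}\le C\|\nabla\alpha_k\|_2\le C\,2^{2k(1/p-1/2)}\|\nabla\alpha\|_p\le C\|a\|_{L^{2-1/k}(\Omega)} .
$$
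By interpolation and the Sobolev embedding,
$$
\|\alpha-\alpha_k\|_2\le\|\alpha-\alpha_k\|_{3/2}^{1/2}\|\alpha-\alpha_k\|_3^{1/2}\le C\,2^{-k/2}\|\alpha\|_{W^{1,3/2}(\R^2)} .
$$
Theorem~\ref{bmo} applies with $B_k=\alpha_kJ$.
\end{proof}

\end{document}
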